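\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{natbib}
\usepackage[inline]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{spec}[prop]{Prior Specification}
\newtheorem{rema}{Remark}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\ba}{\widehat{\boldsymbol{a}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hel}{\mathfrak{H}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
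\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oG}{\overline{G}}
\allowdisplaybreaks

\title{One posterior for many losses:\\ locally minimax compound decisions\\ via Bayesian nonparametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fitted empirical Bayes model is reused for many decisions, but its optimality is established one loss at a time. We show that, in the Gaussian compound decision problem with fixed bounded means, a single Dirichlet process posterior is nearly optimal for a large class of losses at once. At every mean vector, its Bayes rule has regret within a factor $n^{o(1)}$ of the local minimax regret for the loss at hand, up to a negligible additive term. The class contains all losses that are polynomial in the mean, and all bounded losses that depend on the mean through a future outcome with Gaussian noise. A repulsive mixture prior lowers the factor to $O(\log n)$ and covers all uniformly analytic losses. The factor in our general bound cannot be made constant. By contrast, the plug-in rule based on the nonparametric maximum likelihood estimator (NPMLE) can lose a power of $n$, even for losses that are quadratic in the mean.
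\end{abstract}

\section{Introduction}

Empirical Bayes (EB) analyses seldom end with denoising. Once a latent distribution has been fitted to estimates for teachers, hospitals or neighborhoods, it is used to select units, to allocate resources under risk aversion, and to decide where more data should be collected. These decisions are often made by someone other than the analyst, under a loss that was not known when the model was fitted.

A classical argument says that such users should be given a full posterior, because a plug-in fit hides the uncertainty about the latent distribution \citep{deely,morris}. \citet{ik} recently showed that a Dirichlet process posterior matches the benchmark regret rate of \citet{jz} for the NPMLE under squared error. Their main motivation is that the posterior carries uncertainty into later decisions, and they support this benefit with simulations and an application. It remains to ask whether the benefit is real from a frequentist point of view. Does one posterior serve each user about as well as a procedure designed for that user's loss? And does a plug-in fit fail to do so? We answer both questions affirmatively for losses that are smooth in the latent parameter.

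Concretely, we observe
\begin{equation}
\tag{CD}\label{eq:CD}
Z_i\sim \mathrm N(\mu_i,1)\quad\text{independently},\qquad i=1,\ldots,n,
\end{equation}
where $\bmu=(\mu_1,\ldots,\mu_n)$ is a fixed vector in $I^n$ and $I=[-M,M]$. The analyst computes a posterior under the working model
\begin{equation}
\tag{B}\label{eq:B}
\mu_i\mid G\overset{\text{iid}}{\sim}G,\qquad G\sim\Pi .
\end{equation}
A user with loss $L$ then picks, for each unit, an action that minimizes posterior expected loss. We evaluate these actions under \eqref{eq:CD} alone. The competitor is a specialist who knows $L$, and who is also told the marginal distribution of the data up to Hellinger error $n^{-1/2+o(1)}$.

This paper makes three contributions. First, under a fixed Dirichlet process prior, the user's regret is within a factor $n^{o(1)}$ of the specialist's minimax regret. This holds at every $\bmu$ and requires no convexity, curvature or margin condition. The posterior therefore attains the optimal power of $n$ for each loss, including losses whose optimal rate has never been computed. Second, a repulsive mixture prior reduces the factor to $O(\log n)$ over a larger class of losses. A consequence is that the minimax regret of each of these problems is determined, up to a logarithm, by its hardest two-point subproblem. Third, the NPMLE plug-in rule has no such guarantee, and every method that reports one distribution to all users must pay a growing factor.

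Section~\ref{sec:main} states the positive results, and Section~\ref{sec:limits} the negative ones. Section~\ref{sec:conclusion} concludes and Section~\ref{sec:ideas} explains the proofs, which are given in full in the Appendix.

\subsection{Literature review: Compound decisions beyond squared error}

Fully Bayesian rules for compound problems were proposed by \citet{robbins}. Their asymptotic optimality was shown by \citet{ghh} for two states and by \citet{datta} for estimation in compact exponential families. \citet{ik} and \citet{cannella} obtain rates under squared error. For that loss, with iid bounded means, the minimax regret has order $n^{-1}(\log n/\log\log n)^2$ \citep{pw,cw}; we do not sharpen logarithmic factors in this case. \citet{gr} and \citet{lh} compare the separable and permutation equivariant oracles.

Other losses have been analyzed individually. \citet{kpt} find minimax rates for estimating functions of the means. \citet{assure} build a procedure for compound selection and prove nearly minimax regret bounds for it. Our results concern a single procedure, and compare it directly with the minimax regret of whichever loss is supplied.

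The closest question in spirit arises in online forecasting, where one forecast must serve all downstream agents \citep{kleinberg}. \citet{frongillo} ask whether each agent can obtain the optimal rate for their own loss. In that literature the outcome entering the loss is observed. Here it is latent, and its distribution can in general be learned only at a logarithmic rate. Our two-point characterization is an analogue of the modulus of continuity of \citet{dl}.

\section{Compound decisions}\label{sec:main}

\subsection{Setup}

\begin{defi}[Loss]\label{def:loss}
A loss is a continuous function $L:\mathcal A\times I\to[0,\infty)$, where $\mathcal A$ is a compact metric space of actions. We normalize it so that $\sup_{x\in I}L(a_0,x)\le1$ for some $a_0\in\mathcal A$. Its approximation error at degree $d$ is
\[
e_d(L):=\sup_{a\in\mathcal A}\ \min_{\deg P\le d}\ \sup_{x\in I}|L(a,x)-P(x)|,
\]
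where $P$ ranges over polynomials.
\end{defi}

Actions other than $a_0$ may have arbitrarily large losses, and none of our constants depends on $\mathcal A$ or $L$. The error $e_d(L)$ is small in three broad cases.
\begin{enumerate}[label=(\alph*),nosep,leftmargin=*]
\item \textbf{Polynomial losses.} If each $L(a,\cdot)$ is a polynomial of degree at most $d$, then $e_d(L)=0$. Examples are squared error, selection with linear welfare, and investment with quadratic utility.
\item \textbf{Outcome-based losses.} Let $L(a,x)=\E\,u(a,Y)$ with $Y\sim\mathrm N(x,\tau^2)$, $\tau>0$ and $0\le u\le1$. The function $u$ need not be continuous in $Y$. Then $|L(a,x)|\le e^{|x|^2/(2\tau^2)}$ for complex $x$, so Cauchy's estimate gives $e_d(L)\le(C/\sqrt d)^d$ with $C=C(M,\tau)$.
\item \textbf{Analytic losses.} If the functions $L(a,\cdot)$ are analytic and uniformly bounded on a complex neighborhood of $I$, then $e_d(L)\le Ce^{-cd}$.
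\end{enumerate}

The risk and regret of a possibly randomized rule $\bt=(t_1,\ldots,t_n)$ are
\[
R_L(\bt,\bmu):=\frac1n\sum_{i=1}^n\E_{\bmu}L(t_i(\bZ),\mu_i),\qquad
\Reg_L(\bt,\bmu):=R_L(\bt,\bmu)-\inf_{\bt'\in\mathcal T^{\mathrm{PE}}}R_L(\bt',\bmu),
\]
where $\mathcal T^{\mathrm{PE}}$ is the class of all permutation equivariant rules, randomized ones included. Let $\cP(I)$ be the set of distributions on $I$, and let $\varphi$ be the standard normal density. We write
\[
f_G(z):=\int\varphi(z-x)\,\dd G(x),\quad G_{\bmu}:=\frac1n\sum_{i=1}^n\delta_{\mu_i},\quad f_{\bmu}:=f_{G_{\bmu}},\quad \Hel^2(f,g):=\frac12\int(\sqrt f-\sqrt g)^2 .
\]
Our benchmark is the local minimax regret
\begin{equation}\label{eq:opt}
\Opt_L(\bmu,\rho):=\inf_{\bt}\ \sup\big\{\Reg_L(\bt,\bmu'):\ \bmu'\in I^n,\ \Hel(f_{\bmu'},f_{\bmu})\le\rho\big\}.
\end{equation}
The infimum is over all rules, which may be tailored to $L$ and to the neighborhood. For $\rho\ge1$ we obtain the global minimax regret, denoted by $\Opt_L$.

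\subsection{Bayesian nonparametrics}

We study two priors. The first is the Dirichlet process \citep{ferguson} with a compactly supported base measure, as in \citet{ik}. It does not depend on $n$.

\begin{spec}[Dirichlet process]\label{spec:DP}
$G\sim\mathrm{DP}(\alpha,H)$, where $\alpha>0$ and $H$ is a distribution on $I$ with a continuous, strictly positive density $h$.
\end{spec}

\begin{spec}[Repulsive prior of order $d$]\label{spec:rep}
$G=\sum_{i=1}^{d+1}w_i\delta_{x_i}$, where $w\sim\mathrm{Dirichlet}(2,\ldots,2)$ and, independently, $x\in I^{d+1}$ has density proportional to $\prod_{i<i'}(x_i-x_{i'})^4$.
\end{spec}

The second is a repulsive mixture prior in the sense of \citet{prd}. Its exponents make the first $2d+1$ moments of $G$ uniformly distributed over their range, a distribution studied by \citet{cks}.

For $G\in\cP(I)$, let $a_G(z)$ minimize $\int L(a,x)\varphi(z-x)\,\dd G(x)$ over $a\in\mathcal A$, with ties broken by a fixed measurable selection. Let $\oG_{-j}:=\E_\Pi[G\mid\bZ_{-j}]$ be the posterior mean of $G$ given all observations except $Z_j$. Under \eqref{eq:B}, this is the law of $\mu_j$ given $\bZ_{-j}$. Hence, as in \citet{datta}, the Bayes rule is
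\[
\ba_L(\Pi)=\big(a_{\oG_{-1}}(Z_1),\ldots,a_{\oG_{-n}}(Z_n)\big).
\]

Our first result describes $\oG_{-j}$ without reference to a loss. Write $G(q):=\int q\,\dd G$, and let $\cQ_m$ be the set of polynomials of degree at most $m$ that are nonnegative on $I$.

\begin{theo}[Posterior domination]\label{thm:dom}
Fix $K\ge1$, and consider either of the following cases.
\begin{enumerate}[label=(\roman*),nosep,leftmargin=*]
\item $\Pi$ satisfies Specification~\ref{spec:DP}, and $d=d_n$ is any integer sequence with $d_n=o(\log n)$.
\item $\Pi$ satisfies Specification~\ref{spec:rep} with $\log n\le d\le n$.
\end{enumerate}
There are numbers $A_n$, with $A_n=n^{o(1)}$ in case (i) and $A_n=C(M,K)\,d$ in case (ii), such that the following holds for all large $n$. For every $\bmu\in I^n$ and every $j$, with $\PP_{\bmu}$-probability at least $1-n^{-K}$,
\begin{equation}\label{eq:dom}
\Hel^2(f_{\oG_{-j}},f_{\bmu})\le \frac{A_n}n\qquad\text{and}\qquad
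G_{\bmu}(q)\le A_n\,\oG_{-j}(q)\ \text{ for all }q\in\cQ_{2d}.
\end{equation}
\end{theo}

The first inequality is a contraction statement of a familiar kind. The second says that the posterior mean does not severely understate any nonnegative polynomial, however small its expectation. It is a deconvolution counterpart of Laplace's rule of succession, and it leads to our main result.

\begin{theo}[Simultaneous local minimaxity]\label{thm:main}
Fix $K\ge1$, and consider either case of Theorem~\ref{thm:dom}. There are numbers $A_n$ of the form stated there such that, for all large $n$, every loss $L$ and every $\bmu\in I^n$,
\begin{equation}\label{eq:main}
\Reg_L\big(\ba_L(\Pi),\bmu\big)\ \le\ A_n\Big\{\Opt_L\big(\bmu,\sqrt{A_n/n}\big)+e_d(L)+n^{-K}\Big\}.
\end{equation}
Neither $A_n$ nor the threshold on $n$ depends on $L$ or $\bmu$.
\end{theo}

For the Dirichlet process, $d$ is only a parameter of the analysis. Take $d=\lceil\log n/\sqrt{\log\log n}\,\rceil$. Then $e_d(L)$ is smaller than every power of $n$ for losses of type (a) with bounded degree and for losses of type (b). Thus, for every $K$,
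\[
\sup_{\bmu\in I^n}\Reg_L\big(\ba_L(\Pi),\bmu\big)\le n^{o(1)}\Opt_L+n^{-K}.
\]
For the repulsive prior with $d=\lceil\log n\rceil$, the factor $n^{o(1)}$ becomes $C\log n$. Losses of type (c) are covered in the same way when $d$ is a large enough multiple of $\log n$. The local form \eqref{eq:main} says more, since it gives faster rates wherever the problem is easier than in the worst case.

\subsection{Two-point subproblems}

The proof also provides a way to compute rates. For a rule $a(\cdot)$ in the univariate problem, let
\[
r(G,a):=\iint L(a(z),x)\varphi(z-x)\,\dd z\,\dd G(x),\qquad r(G):=r(G,a_G)\le1 .
\]
The cost of not knowing which of two equally likely latent distributions is the true one is
\[
J(G_0,G_1):=r\Big(\frac{G_0+G_1}2\Big)-\frac{r(G_0)+r(G_1)}2\in[0,1].
\]
We maximize it over pairs in $\cP(I)$ that $n$ observations cannot reliably distinguish:
\[
\omega_L(\bmu,\rho):=\sup\Big\{J(G_0,G_1):\ \Hel^2(f_{G_0},f_{G_1})\le\tfrac1{8n},\ \max_{b=0,1}\Hel(f_{G_b},f_{\bmu})\le\rho\Big\}.
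\]

\begin{theo}[Two-point characterization]\label{thm:modulus}
Theorem~\ref{thm:main} holds with $\omega_L$ in place of $\Opt_L$. Conversely, there is $C=C(M,K)$ such that, for all large $n$ and all $L$, $\bmu$ and $\rho$,
\begin{equation}\label{eq:lower}
\omega_L(\bmu,\rho)\le2\Opt_L\big(\bmu,\rho+C\sqrt{\log n/n}\big)+6n^{-K}.
\end{equation}
\end{theo}

For losses of types (a)--(c), the global modulus therefore determines $\Opt_L$ up to a factor $C\log n$ and a negligible additive term. As an illustration, consider selecting the units whose means exceed a cost $x_0\in I$.

\begin{coro}[Selection]\label{cor:sel}
Let $\mathcal A=\{0,1\}$ and $L(a,x)=\{2M-a(x-x_0)\}/(4M)$. Under Specification~\ref{spec:DP}, uniformly in $x_0\in I$ and $\bmu\in I^n$,
\[
\Reg_L\big(\ba_L(\Pi),\bmu\big)\le\frac{n^{o(1)}}{\sqrt n+n\Var(G_{\bmu})}.
\]
\end{coro}

\section{Plug-in rules and the price of serving many losses}\label{sec:limits}

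Accurate estimation of $f_{\bmu}$ does not suffice for Theorem~\ref{thm:main}. Let $\widehat G$ maximize $\prod_if_G(Z_i)$ over $\cP(I)$, and let $\ba^{\mathrm{EB}}_L:=(a_{\widehat G}(Z_i))_{i\le n}$. Consider a user who may either report an estimate, or pay a small fee to measure the unit exactly:
\begin{equation}\label{eq:audit}
\mathcal A=I\cup\{\dagger\},\qquad L(a,x)=(a-x)^2\ \text{ for }a\in I,\qquad L(\dagger,x)=n^{-2}.
\end{equation}
Always paying the fee shows that $\Opt_L\le n^{-2}$. By Theorem~\ref{thm:main}, the Dirichlet process rule has regret at most $n^{-2+o(1)}$.

\begin{prop}[NPMLE plug-in]\label{prop:npmle}
For the loss \eqref{eq:audit}, there is $c=c(M)>0$ such that $\sup_{\bmu\in I^n}\Reg_L(\ba_L^{\mathrm{EB}},\bmu)\ge c\,n^{-1/2}$ for all large $n$.
\end{prop}

The reason is that, for some heterogeneous mean vectors, $\widehat G$ is a point mass with probability bounded away from zero. The user then believes that nothing is left to learn.

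\begin{rema}[Unrestricted NPMLE]
\citet{ik} show that the NPMLE over all distributions on $\mathbb R$ equals $\delta_{\bar Z}$ whenever $\max_i|Z_i-\bar Z|<1$. Let a user report an estimate $a\in I$ and a standard error $s\in[s_0,1]$, with loss $\{s+(a-x)^2/s\}/(1+M^2)$. On that event, if $\bar Z\in I$, the plug-in report is $(\bar Z,s_0)$. For each fixed $n$ its regret thus diverges as $s_0\downarrow0$, whereas \eqref{eq:main} holds uniformly in $s_0$.
\end{rema}

We next show that the form of \eqref{eq:main} cannot be substantially improved. A \emph{reporting scheme} maps $\bZ$ to distributions $Q_1,\ldots,Q_n\in\cP(I)$ without knowledge of the loss, and a user then minimizes $\int L(a,x)\,\dd Q_i(x)$. Every posterior and every plug-in fit on $I$ defines such a scheme.

\begin{prop}[Unavoidable factor]\label{prop:price}
There is a constant $C$ such that the following holds for all large $n$ and all $d\ge C\log n/\log\log n$. For every reporting scheme there is a loss $L$ with two actions, values in $[0,1]$ and $e_d(L)=0$, such that
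\[
\Opt_L\le\frac{C\log n}{d\log\log n},
\]
while the worst-case regret of the scheme is at least $1/4$.
\end{prop}

The linear growth of $A_n$ in $d$ is therefore necessary, up to a logarithm. At $d=\lceil\log n\rceil$, no scheme achieves a constant factor. Taking $d$ much larger shows that some smoothness restriction on the loss is also needed.

\section{Conclusion}\label{sec:conclusion}

A posterior computed once, without knowledge of the loss, supports nearly minimax decisions for all sufficiently smooth losses and at every mean vector. The NPMLE plug-in does not. The case for full Bayes over plug-in EB can thus be made in terms of frequentist rates, and not only through admissibility.

Our results assume equal variances, a known bound on the means, and losses that add across units. They say nothing about the coverage of credible intervals, since the relevant losses are not smooth. We also do not know whether the factor for the Dirichlet process is polylogarithmic. Natural next steps are heteroscedastic models and decisions, such as rankings, that couple several units.

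\section{Proof ideas for compound decision results}\label{sec:ideas}

\paragraph{From domination to regret.} The excess risk $G\mapsto r(G,a_{\oG})-r(G)$ is convex, nonnegative, and zero at $\oG$. Its second differences over statistically indistinguishable steps are at most $2\omega_L$. This controls its curvature along the segment from $\oG$ to $G$, but not its initial slope, which can be large when $\oG$ is an extreme point. Domination lets us extend the segment a little beyond $\oG$ within the space of moments. Nonnegativity on the extension then bounds the slope.

\paragraph{From fixed means to a latent distribution.} The densities $\varphi(\cdot-x)$, $x\in I$, share a common component. An observation drawn from it carries no information about its label. After shuffling the units and revealing the labels of all other observations, the last mean is uniform over a large random subset of the means. This decomposition is the privacy blanket of \citet{balle}. It handles the equivariant oracle for every loss at once.

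\paragraph{Establishing domination.} Under the repulsive prior, the posterior is essentially log-concave in the moments. We use the dilation argument behind the classical Minkowski--Radon inequality, which keeps a centroid away from the boundary of a convex body. For the Dirichlet process we have no such convexity. Instead, we insert a new atom anywhere in $I$ and move $k$ existing atoms so that the moments of order below $2k$ stay unchanged. We choose these atoms by volume sampling \citep{drvw}. In moment coordinates the move is a translation, and its cost is a ratio of Hankel determinants. Up to a factor $n^{o(1)}$, the weight that can be inserted is at least the error in the moments of the posterior draw.

\begin{thebibliography}{99}\small
\bibitem[Balle et~al.(2019)]{balle} B.~Balle, J.~Bell, A.~Gasc\'on, and K.~Nissim. The privacy blanket of the shuffle model. \emph{CRYPTO}, 2019.
\bibitem[Cannella et~al.(2026)]{cannella} N.~Cannella, A.~Teh, Y.~Han, and Y.~Polyanskiy. Universal priors: solving empirical Bayes via Bayesian inference and pretraining. arXiv:2602.15136, 2026.
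\bibitem[Chang et~al.(1993)]{cks} F.-C.~Chang, J.~H.~B.~Kemperman, and W.~J.~Studden. A normal limit theorem for moment sequences. \emph{Ann. Probab.}, 21, 1993.
\bibitem[Chen et~al.(2025)]{assure} J.~Chen, L.~Lei, T.~Sudijono, L.~Sun, and T.~Xie. Compound selection decisions: An almost SURE approach. arXiv:2511.11862, 2025.
\bibitem[Chen and Wu(2026)]{cw} J.~Chen and Y.~Wu. Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.
\bibitem[Datta(1991)]{datta} S.~Datta. Asymptotic optimality of Bayes compound estimators in compact exponential families. \emph{Ann. Statist.}, 19, 1991.
\bibitem[Deely and Lindley(1981)]{deely} J.~J.~Deely and D.~V.~Lindley. Bayes empirical Bayes. \emph{J. Amer. Statist. Assoc.}, 76, 1981.
\bibitem[Deshpande et~al.(2006)]{drvw} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory Comput.}, 2, 2006.
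\bibitem[Donoho and Liu(1991)]{dl} D.~L.~Donoho and R.~C.~Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.}, 19, 1991.
\bibitem[Ferguson(1973)]{ferguson} T.~S.~Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.}, 1, 1973.
\bibitem[Frongillo et~al.(2026)]{frongillo} R.~Frongillo, H.~Luo, N.~A.~Mehta, and J.~Schneider. Toward simultaneously optimal regret in U-calibration. arXiv:2606.18527, 2026.
\bibitem[Ghosal and van~der Vaart(2001)]{gv} S.~Ghosal and A.~W.~van~der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.}, 29, 2001.
\bibitem[Gilliland et~al.(1976)]{ghh} D.~C.~Gilliland, J.~Hannan, and J.~S.~Huang. Asymptotic solutions to the two state component compound decision problem, Bayes versus diffuse priors on proportions. \emph{Ann. Statist.}, 4, 1976.
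\bibitem[Greenshtein and Ritov(2009)]{gr} E.~Greenshtein and Y.~Ritov. Asymptotic efficiency of simple decisions for the compound decision problem. \emph{IMS Lecture Notes Monogr. Ser.}, 57, 2009.
\bibitem[Ignatiadis and Kankanala(2026)]{ik} N.~Ignatiadis and S.~Kankanala. Compound decisions and empirical Bayes via Bayesian nonparametrics. arXiv:2602.20115, 2026.
\bibitem[Jia et~al.(2023)]{jpw} Z.~Jia, Y.~Polyanskiy, and Y.~Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. \emph{COLT}, 2023.
\bibitem[Jiang and Zhang(2009)]{jz} W.~Jiang and C.-H.~Zhang. General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.}, 37, 2009.
\bibitem[Kang et~al.(2026)]{kpt} B.~Kang, Y.~Polyanskiy, and A.~Teh. Function estimation in the empirical Bayes setting. arXiv:2601.18689, 2026.
\bibitem[Karlin and Studden(1966)]{ks} S.~Karlin and W.~J.~Studden. \emph{Tchebycheff Systems}. Interscience, 1966.
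\bibitem[Kleinberg et~al.(2023)]{kleinberg} R.~Kleinberg, R.~Paes Leme, J.~Schneider, and Y.~Teng. U-calibration: Forecasting for an unknown agent. \emph{COLT}, 2023.
\bibitem[Last and Penrose(2017)]{lp} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Liang and Han(2025)]{lh} Y.~Liang and Y.~Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584, 2025.
\bibitem[Morris(1983)]{morris} C.~N.~Morris. Parametric empirical Bayes inference: Theory and applications. \emph{J. Amer. Statist. Assoc.}, 78, 1983.
\bibitem[Petralia et~al.(2012)]{prd} F.~Petralia, V.~Rao, and D.~Dunson. Repulsive mixtures. \emph{NIPS}, 2012.
\bibitem[Polyanskiy and Wu(2021)]{pw} Y.~Polyanskiy and Y.~Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943, 2021.
\bibitem[Robbins(1951)]{robbins} H.~Robbins. Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symp.}, 1951.
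\bibitem[Szeg\H{o}(1975)]{szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 4th edition, 1975.
\end{thebibliography}

\appendix

\section{Notation and preliminary lemmata}

Constants $C,c>0$ depend only on $M$, $K$, $\alpha$ and $H$, and $n$ is large. Enlarging $d$ strengthens the claims in case (i), so in both cases we may assume $d\ge\log n/\sqrt{\log\log n}$. We write $\|\cdot\|_\infty$ for the supremum norm on $I$, and $G\equiv_mG'$ if the moments of order at most $m$ agree.

We use the following classical facts \citep{ks,szego}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item A linear functional on polynomials of degree at most $m$ that is nonnegative on $\cQ_m$ is represented by a positive measure on $I$ with at most $m+1$ atoms.
\item The functionals that are strictly positive on $\cQ_{2k-1}\setminus\{0\}$ correspond bijectively to the measures $\sum_{i=1}^kw_i\delta_{x_i}$ with $w_i>0$ and $-M<x_1<\cdots<x_k<M$ (Gauss quadrature). The map from $(w,x)$ to the moments of orders $0,\ldots,2k-1$ has absolute Jacobian $\prod_iw_i\prod_{i<i'}(x_i-x_{i'})^4$, a confluent Vandermonde determinant.
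\item Every $q\in\cQ_{2k-1}$ equals $(M-x)p_1^2+(M+x)p_2^2$ with $\deg p_1,\deg p_2\le k-1$.
\item If $1\le m$ and $\deg g\le m$, then $\|g'\|_\infty\le m^2\|g\|_\infty/M$, and $|g|\le C^m\|g\|_\infty$ on the complex disk of radius $M+2$. The first bound gives $\|q\|_\infty\le Cm^2H(q)$ for $q\in\cQ_m$.
\end{enumerate}

Put $\kappa(z):=e^{2M|z|+M^2/2}$, so that $\varphi(z-x)\le\kappa(z)\varphi(z-x')$ for all $x,x'\in I$. Let $\psi_l$ be the orthonormal Hermite polynomials, defined by
\begin{equation}\label{eq:hermite}
\frac{\varphi(z-x)}{\varphi(z)}=e^{zx-x^2/2}=\sum_{l\ge0}\psi_l(z)\frac{x^l}{\sqrt{l!}} .
\end{equation}
Cauchy's estimate on circles of radii $\sqrt l$ and $\sqrt d$ gives, for $d\ge4M^2$,
\begin{equation}\label{eq:cauchy}
|\psi_l(z)|\le e^{\sqrt l|z|+l/2},\qquad
\sum_{l>d}|\psi_l(z)|\frac{M^l}{\sqrt{l!}}\le R_d(z):=\Big(\frac M{\sqrt d}\Big)^de^{\sqrt d|z|+d/2}.
\end{equation}
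Set $\epsilon_d:=2\kappa R_d$ and $\eta_d:=(C_0/\sqrt d)^d$. We choose $C_0=C_0(M)$ so that $\E\,\epsilon_d(Z)^4\le\eta_d^4$ whenever $Z\sim\mathrm N(x,1)$ with $x\in I$. For our range of $d$, the number $\eta_d$ is smaller than every power of $n$.

We always have $2\Hel^2(f,g)\le\chi^2(f\|g):=\int(f-g)^2/g$. The reverse comparison and its method of proof are due to \citet{jpw}.

\begin{lemm}\label{lem:chi}
For $G,G'\in\cP(I)$, $\chi^2(f_G\|f_{G'})\le C\Hel^2(f_G,f_{G'})$.
\end{lemm}

\begin{proof}
Let $g=f_{G'}$, $u=f_G/g$ and $B=4e^{2M+M^2/2}$. We have $|(\log g)'(z)+z|\le M$, and likewise for $f_G$. Hence $\log u$ is $2M$-Lipschitz. Also $u(0)<B$. Where $u\le B$, we have $(u-1)^2\le C(\sqrt u-1)^2$. Let $z_0$ be the first positive point with $u(z_0)=B$, if there is one. On $[z_0-1,z_0]$ we have $u\ge4$ and $g\ge e^{-M-1}g(z_0)$, so $g(z_0)\le C\Hel^2(f_G,g)$. Moreover,
\[
\int_{z_0}^\infty(u-1)^2g\le B^2g(z_0)\int_0^\infty e^{5Ms-s^2/2}\,\dd s .
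\]
The negative half-line is treated in the same way.
\end{proof}

\begin{lemm}\label{lem:match}
Let $d\ge4M^2$ and $G,G'\in\cP(I)$.
\begin{enumerate}[label=(\roman*),nosep,leftmargin=*]
\item If $G\equiv_dG'$, then $|f_G/f_{G'}-1|\le\epsilon_d$, and so $\chi^2(f_G\|f_{G'})\le\eta_d^2$.
\item If $G\equiv_{2d}G'$, then $r(G',a_G)-r(G')\le C\{e_d(L)+\eta_d\}$.
\item If $\|q\|_\infty\le W\,G(q)$ for all $q\in\cQ_d$, then $r(G',a_G)\le CW\{1+e_d(L)\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $z$. Let $k_z(x)=\varphi(z-x)$, and let $\tilde k_z$ be its Taylor polynomial of degree $d$ at zero. Then $\|k_z-\tilde k_z\|_\infty\le\varphi(z)R_d(z)$. Since $\varphi\le\kappa f_{G'}$, part (i) follows.

Write $e_d=e_d(L)$ and $L_z=L(a_G(z),\cdot)$. Let $P$ have degree at most $d$, with $\|L_z-P\|_\infty\le e_d$. Comparison with the action $a_0$ gives $G(L_zk_z)\le f_G(z)$, and hence $G(L_z)\le\kappa(z)$.

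In part (ii), it follows that $G'(L_z)\le\kappa(z)+2e_d$. The signed measure $G'-G$ annihilates $P\tilde k_z$, and $L_zk_z-P\tilde k_z=L_z(k_z-\tilde k_z)+(L_z-P)\tilde k_z$. Therefore
\[
|(G'-G)(L_zk_z)|\le\varphi(z)\big[\{2\kappa(z)+2e_d\}R_d(z)+2e_d\{\kappa(z)+R_d(z)\}\big].
\]
Integrating gives $r(G',a_G)\le r(G)+C(e_d+\eta_d)$. By symmetry, $r(G)\le r(G,a_{G'})\le r(G')+C(e_d+\eta_d)$, which proves (ii).

For part (iii), note that $0\le L_z\le P+e_d$. Thus $\|L_z\|_\infty\le W\,G(P+e_d)\le W\{\kappa(z)+2e_d\}$, and we integrate against $f_{G'}$.
\end{proof}

Finally, let $\mathbb H=L^2(\dd z/\varphi(|z|+M))$. For $G,G'\in\cP(I)$ we have $\|f_G\|_{\mathbb H}\le C$ and $\Hel(f_G,f_{G'})\le\|f_G-f_{G'}\|_{\mathbb H}$. If $X_1,\ldots,X_n\in\mathbb H$ are independent and centered, with norms at most $C$, then $\E\|\sum_iX_i\|_{\mathbb H}\le C\sqrt n$. The bounded differences inequality gives
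\begin{equation}\label{eq:conc}
\PP\Big\{\big\|\textstyle\sum_iX_i\big\|_{\mathbb H}>C'\sqrt{n\log n}\Big\}\le n^{-K}.
\end{equation}

\section{Proof of Theorem~\ref{thm:dom}}

Fix $j$. Let $G_0$ be the empirical distribution of $(\mu_i)_{i\ne j}$, and put
\[
f_0:=f_{G_0},\qquad \oG:=\oG_{-j},\qquad \ell(G):=\sum_{i\ne j}\log\frac{f_G(Z_i)}{f_0(Z_i)}.
\]
The function $\ell$ is concave, and $\ell(G_0)=0$. In this section, ``posterior'' refers to $\bZ_{-j}$. Since $\Hel(f_0,f_{\bmu})\le C/n$, it suffices to prove the first part of \eqref{eq:dom} with $f_0$ in place of $f_{\bmu}$. Since $K$ is arbitrary, failure probabilities of the form $Cn^{-K}$ suffice.

\subsection{The repulsive prior}

Let $m=2d+1$. By (F2), restricted to total mass one, the first $m$ moments of $G\sim\Pi$ are uniform on the convex body of all moment vectors. For $F\in\cP(I)$ and $0<s<1$, let $T_{F,s}G$ be the measure with $d+1$ atoms that has the same first $m$ moments as $(1-s)G+sF$. In moment coordinates this is a dilation with ratio $1-s$. Hence, for $\Psi\ge0$,
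\begin{equation}\label{eq:dilate}
\int\Psi\,\dd\Pi\ge(1-s)^m\int\Psi(T_{F,s}G)\,\dd\Pi(G).
\end{equation}
Let $\Xi:=\prod_{i\ne j}\{1+\epsilon_d(Z_i)\}$. Then $\E\Xi^4\le(1+\eta_d)^{4n}\le2$ and $\PP(\Xi>2)\le\E\Xi-1\le n^{-K}$. Concavity and Lemma~\ref{lem:match}(i) give
\begin{equation}\label{eq:concave}
\ell(T_{F,s}G)\ge(1-s)\ell(G)+s\ell(F)-\log\Xi .
\end{equation}

\noindent\textbf{Step 1: A pathwise inequality.}
Let $\Lambda:=\max_{\cP(I)}\ell\ge0$ and $q\in\cQ_{2d}$. Apply \eqref{eq:dilate} to $\Psi(G)=G(q)e^{\ell(G)}$, and use $(T_{F,s}G)(q)\ge sF(q)$. After division by $\int e^\ell\dd\Pi$, this yields
\[
\oG(q)\ge s(1-s)^m\,\Xi^{-1}e^{-s\{\Lambda-\ell(F)\}}F(q).
\]
The choice $1/s=m+1+\Lambda-\ell(F)$ shows that, for every $F\in\cP(I)$,
\begin{equation}\label{eq:path}
F(q)\le e^2\,\Xi\,\{m+1+\Lambda-\ell(F)\}\,\oG(q).
\end{equation}
We have $\ell(G_{\bmu})\ge(n-1)\log(1-1/n)\ge-1$. Domination will therefore follow from $\Lambda\le Cd$.

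\medskip\noindent\textbf{Step 2: Integrated likelihoods.}
Let $D(G):=(n-1)\Hel^2(f_G,f_0)$. As in \citet{ik}, the AM--GM inequality gives $\E\prod_{i\ne j}g(Z_i)\le(\int gf_0)^{n-1}$ for $g\ge0$. Together with Lemma~\ref{lem:chi}, this shows that, for some $C_1\ge1$,
\[
\E e^{\ell(G)/2}\le e^{-D(G)},\qquad \E e^{-\ell(G)/4}\le\{1+\chi^2(f_0\|f_G)\}^{(n-1)/4}\le e^{C_1D(G)}.
\]
Define $V(\beta):=\int e^{-\beta D}\dd\Pi$, $\cZ(\beta):=\int e^{\beta\ell}\dd\Pi$ and $Y:=\int e^{(\ell+D)/2}\dd\Pi$. Convexity of $\Hel^2$ and Lemma~\ref{lem:match}(i) give $D(T_{G_0,s}G)\le2(1-s)D(G)+1$. Taking $1-s=1/(4C_1)$ in \eqref{eq:dilate}, we get $V(1/2)\le e^{Cd}V(C_1)$.

By Markov's inequality, with probability at least $1-3n^{-K}$,
\[
\Xi\le2,\qquad Y\le n^KV(1/2),\qquad \int e^{-\ell/4-2C_1D}\dd\Pi\le n^KV(C_1).
\]
By Cauchy--Schwarz, the last bound implies $V(C_1)\le n^K\cZ(1/4)$. Since $d\ge\log n$,
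\begin{equation}\label{eq:Y}
\cZ(1/2)\le Y\le e^{Cd}\cZ(1/4).
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
Use \eqref{eq:dilate} and \eqref{eq:concave} with $s=1/2$ and with $F$ a maximizer of $\ell$. For $\beta\in\{1/4,1/2\}$ we obtain $\cZ(2\beta)\ge2^{-m-1}e^{\beta\Lambda}\cZ(\beta)$. With \eqref{eq:Y}, this gives $\Lambda\le Cd$ and $Y\le e^{Cd}\cZ(1)$. The posterior expectation of $e^{D/2}$ is then at most $e^{\Lambda/2}Y/\cZ(1)\le e^{Cd}$. Jensen's inequality gives $D(\oG)\le Cd$, which completes case (ii). \qed

\subsection{The Dirichlet process}

Here $d=o(\log n)$, so $C^d=n^{o(1)}$. Each $n^{o(1)}$ is a deterministic sequence that does not depend on $\bmu$ or $j$. For a signed measure $\sigma$, put
\[
c_l(\sigma):=\sigma(x^l)/\sqrt{l!},\qquad \|\sigma\|_*:=\max_{0\le l\le2d}|c_l(\sigma)|.
\]

\noindent\textbf{Step 1: The likelihood in moment coordinates.}
Let $T=C\sqrt{\log n}$ with $C$ large. For $|z|\le T$ and $l\le2d$, both $\kappa(z)$ and $|\psi_l(z)|$ are at most $n^{o(1)}$, by \eqref{eq:cauchy}. In the same range, uniformly over $G\in\cP(I)$,
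\begin{equation}\label{eq:u}
u_G(z):=\frac{f_G(z)}{f_0(z)}-1=\frac{\varphi(z)}{f_0(z)}\sum_{l=1}^{2d}c_l(G-G_0)\psi_l(z)+O(n^{-3}).
\end{equation}
Bounding the two tails separately, we obtain
\begin{equation}\label{eq:helstar}
\Hel^2(f_G,f_0)\le n^{o(1)}\|G-G_0\|_*^2+n^{-2}.
\end{equation}
With probability at least $1-Cn^{-K}$, we have $\max_i|Z_i|\le T$ and
\begin{equation}\label{eq:gram}
\Big|\sum_{i\ne j}\frac{\psi_l\psi_{l'}\varphi}{f_0}(Z_i)-(n-1)\mathbf 1\{l=l'\}\Big|\le n^{1/2+o(1)},\qquad 0\le l,l'\le2d .
\end{equation}
Indeed, after truncation to $|Z_i|\le T$, the summands are bounded by $n^{o(1)}$. Their means add up to $(n-1)\int_{-T}^T\psi_l\psi_{l'}\varphi=(n-1)\mathbf 1\{l=l'\}+O(1)$, so Hoeffding's inequality applies. We fix data in this event for the rest of the proof.

At the data points, $1/\kappa(T)\le1+u_G\le\kappa(T)$, so $\log(1+u_G)\le u_G-u_G^2/\{2\kappa(T)^2\}$. The case $l'=0$ of \eqref{eq:gram} gives $\sum_{i\ne j}u_G(Z_i)\le n^{1/2+o(1)}\|G-G_0\|_*+1$. The other cases, with $\varphi/f_0\ge1/\kappa(T)$, give $\sum_{i\ne j}u_G(Z_i)^2\ge n^{1-o(1)}\|G-G_0\|_*^2-1$. Hence
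\begin{equation}\label{eq:L1}
\ell(G)\le n^{o(1)}-n^{1-o(1)}\|G-G_0\|_*^2 .
\end{equation}
Similarly, $\log(1+u_{G'})-\log(1+u_G)$ differs from $u_{G'}-u_G$ by at most $\kappa(T)|u_{G'}-u_G|\max(|u_G|,|u_{G'}|)$. If $G$ and $G'$ are both within $\rho$ of $G_0$ in $\|\cdot\|_*$, it follows that
\begin{equation}\label{eq:L2}
|\ell(G')-\ell(G)|\le n^{o(1)}(\sqrt n+n\rho)\|G'-G\|_*+1 .
\end{equation}

\noindent\textbf{Step 2: Typical posterior draws.}
Write $G=\nu/|\nu|$, where $|\nu|=\nu(I)$ and $\nu=\sum_iw_i\delta_{x_i}$ is a gamma process. That is, the points $(x_i,w_i)$ form a Poisson process with intensity $\alpha h(x)w^{-1}e^{-w}\dd x\,\dd w$. From now on $\E$ denotes expectation over this process. Put $\ell(\nu):=\ell(\nu/|\nu|)$ and $\cZ:=\E e^{\ell(\nu)}$. The mass $|\nu|$ is independent of $G$, so it has the $\mathrm{Gamma}(\alpha)$ law under the posterior too.

We bound $\cZ$ from below as in \citet{gv}. By (F1), some measure with at most $2d+1$ atoms matches the first $2d$ moments of $G_0$. Split $I$ into $n^2$ equal cells. Require that, in each occupied cell, the mass of $\nu$ exceed that of this measure by an amount in $[0,n^{-2}]$. Require also that the other cells have total $\nu$-mass at most $n^{-2}$. These at most $2d+2$ events are independent, and each has probability at least $n^{-C}$. Together they imply $\|G-G_0\|_*\le C^dn^{-2}\le1/n$. By \eqref{eq:L2}, $\cZ\ge e^{-C\log^2n}$.

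Let $N(\nu):=\sum_i\min(1,nw_i)$. The Laplace functional of the Poisson process gives $\E e^{N(\nu)}\le n^C$. By \eqref{eq:L1} and the bound on $\cZ$, there are $\rho_n=n^{-1/2+o(1)}$ and $N_n=n^{o(1)}$ such that $\{\|G-G_0\|_*>\rho_n\}$ and $\{N(\nu)>N_n\}$ each have posterior probability at most $1/n$. By \eqref{eq:helstar} and convexity, $\Hel^2(f_{\oG},f_0)\le n^{-1+o(1)}$. Moreover, the set
\[
\cG:=\{\nu:\ 1\le|\nu|\le2,\ N(\nu)\le N_n,\ \|G-G_0\|_*\le\rho_n\}
\]
has posterior probability at least $c$.

\medskip\noindent\textbf{Step 3: The level of a draw.}
For a measure $\sigma$, let $\sigma^\circ:=(M^2-x^2)\sigma$ and $D_k(\sigma):=\det(\sigma(x^{l+l'}))_{0\le l,l'<k}$, with $D_0=1$. Define
\[
b_k(\nu):=\min\{\nu^\circ(p^2):p\text{ monic of degree }k\}=\frac{D_{k+1}(\nu^\circ)}{D_k(\nu^\circ)},\qquad
\tau_k:=\sqrt{(2k)!/n}.
\]
The minimizer is an orthogonal polynomial, so its zeros lie in $I$. The \emph{level} of $\nu\in\cG$ is the least $k\ge0$ with $b_k(\nu)\le\tau_k$. Since $b_k(\nu)\le2M^{2k+2}$ and $d\log d/\log n\to\infty$, the level is at most $d-1$. Fix $k\le d-1$ such that the set $\cG_k\subset\cG$ of draws with level $k$ has posterior probability at least $c/d$. If $k\ge1$, then $\tau_k\le2k\tau_{k-1}<2k\,b_{k-1}(\nu)$ on $\cG_k$. In all cases, $\tau_k\le C^d$.

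We will prove that, for all $q\in\cQ_{2d}$,
\begin{align}
G_{\bmu}(q)&\le G(q)+n^{o(1)}\tau_k\|q\|_\infty\qquad\text{for every }\nu\in\cG_k,\label{eq:A}\\
\oG(q)&\ge n^{-o(1)}\tau_kH(q).\label{eq:Bq}
\end{align}
Averaging \eqref{eq:A} over the posterior restricted to $\cG_k$ gives $G_{\bmu}(q)\le Cd\,\oG(q)+n^{o(1)}\tau_k\|q\|_\infty$. Then (F4) and \eqref{eq:Bq} give $G_{\bmu}(q)\le n^{o(1)}\oG(q)$, as required.

\medskip\noindent\textbf{Step 4: Proof of \eqref{eq:A}.}
Let $[g]$ be the maximum of $|g|$ on the complex disk of radius $M+2$. It bounds $\|g\|_\infty$ and every coefficient of $g$. For $a\in I$, the maximum principle shows that $\{g(x)-g(a)\}/(x-a)$ has norm at most $[g]$. Iterating this and using (F4), we obtain a division bound. If $P$ has leading coefficient $\pm1$, degree at most $2d$ and all its zeros in $I$, and if $\deg g\le2d$, then
\begin{equation}\label{eq:divide}
g=Pu+v,\qquad \deg v<\deg P,\qquad [u]+[v]\le C^d\|g\|_\infty .
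\end{equation}

Let $\nu\in\cG_k$ and $P=(M^2-x^2)p^2$, where $p$ attains $b_k(\nu)$. Then $P\ge0$ on $I$ and $G(P)\le\tau_k$. Since $\|G_{\bmu}-G\|_*\le\rho_n+C/n$, every $g$ of degree at most $2k+2$ satisfies
\[
|(G_{\bmu}-G)(g)|\le(2k+3)\sqrt{(2k+2)!}\,(\rho_n+C/n)\,[g]\le n^{o(1)}\tau_k[g].
\]
In particular, $G_{\bmu}(P)\le n^{o(1)}\tau_k$. Now write $q=Pu+v$ as in \eqref{eq:divide}. Then
\[
|(G_{\bmu}-G)(q)|\le[u]\{G_{\bmu}(P)+G(P)\}+|(G_{\bmu}-G)(v)|\le n^{o(1)}\tau_k\|q\|_\infty .
\]

\noindent\textbf{Step 5: Reduction of \eqref{eq:Bq} to the insertion of an atom.}
The Mecke equation \citep[Chapter~4]{lp} gives
\[
\cZ\,\oG(q)=\alpha\int_Iq(y)\int_0^\infty e^{-s}\,\E\Big[\frac{e^{\ell(\nu+s\delta_y)}}{|\nu|+s}\Big]\dd s\,\dd H(y).
\]
Let $s_0=\tau_k/B_n\le1$, where $B_n=n^{o(1)}$ is sufficiently large for the requirements below. It suffices to show that
\begin{equation}\label{eq:insert}
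\E\Big[\frac{e^{\ell(\nu+s\delta_y)}}{|\nu|+s}\Big]\ge C^{-d}\cZ\qquad\text{for all }y\in I\text{ and }0<s\le s_0 .
\end{equation}
Suppose that $k=0$, so that $s\le n^{-1/2}/B_n$. Adding $s\delta_y$ to $\nu\in\cG_0$ moves $G$ by at most $Cs$ in $\|\cdot\|_*$. By \eqref{eq:L2}, $\ell$ changes by at most $2$, and \eqref{eq:insert} follows. Assume from now on that $k\ge1$.

\medskip\noindent\textbf{Step 6: Choosing the atoms to move.}
For a finite set $S$ of atoms of $\nu$, let $\nu_S:=\sum_{i\in S}w_i\delta_{x_i}$ and $\pi_S(x):=\prod_{i\in S}(x-x_i)$. If $|S|=k$, then $D_k(\nu_S)=\prod_{i\in S}w_i\prod_{i<i'\in S}(x_i-x_{i'})^2$. By the Cauchy--Binet formula,
\[
p(S\mid\nu):=D_k(\nu_S^\circ)/D_k(\nu^\circ)
\]
is a probability distribution on sets of size $k$. Put $w_i^\circ:=(M^2-x_i^2)w_i$ and $\theta:=\tau_{k-1}/(2N_n)$. Call $S$, or $\nu_S$, \emph{good} if $w_i^\circ\pi_{S\setminus i}(x_i)^2\ge\theta$ for all $i\in S$.

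We have $D_k(\nu_S^\circ)=D_{k-1}(\nu^\circ_{S\setminus i})\,w_i^\circ\pi_{S\setminus i}(x_i)^2$, and $w_i^\circ\pi_{S\setminus i}(x_i)^2\le C^dw_i\le n\theta w_i$. Summing over the offending atom $i$ and over $S\setminus i$ gives, for $\nu\in\cG_k$,
\begin{equation}\label{eq:good}
\sum_{S\text{ not good}}p(S\mid\nu)\le\frac{D_{k-1}(\nu^\circ)}{D_k(\nu^\circ)}\sum_i\theta\min(1,nw_i)\le\frac{\theta N_n}{b_{k-1}(\nu)}\le\frac12 .
\end{equation}

Parametrize measures $\sigma$ with $k$ atoms by their moments of orders $0,\ldots,2k-1$, and let $\dd\sigma$ be Lebesgue measure in these coordinates. The multivariate Mecke equation and the Jacobian in (F2) give, for $\Psi\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{|S|=k}p(S\mid\nu)\Psi(\nu_S,\nu)=\int\E\big[\Psi(\sigma,\sigma+\nu)\,\lambda(\sigma,\nu)\big]\dd\sigma,
\end{equation}
where, with the product taken over the atoms of $\sigma$,
\[
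\lambda(\sigma,\nu):=\frac{\alpha^ke^{-|\sigma|}\prod_ih(x_i)}{D_k(\sigma)^2}\cdot\frac{D_k(\sigma^\circ)}{D_k(\sigma^\circ+\nu^\circ)} .
\]

\noindent\textbf{Step 7: The move.}
Fix $y\in I$ and $0<s\le s_0$, and let $\sigma$ be good. For $\deg p\le k-1$, Lagrange interpolation at the atoms of $\sigma$ and Cauchy--Schwarz give
\[
p(y)^2\le C^d\theta^{-1}\sigma^\circ(p^2)\le 2MC^d\theta^{-1}\sigma\big((M\pm x)p^2\big).
\]
By (F3), $g(y)\le C^d\theta^{-1}\sigma(g)$ for all $g\in\cQ_{2k-1}$. Since $\theta\ge\tau_k/(4kN_n)$, for $B_n$ large the functional $\sigma-s\delta_y$ lies between $\sigma/2$ and $\sigma$ on $\cQ_{2k-1}$. By (F2), it is represented by a measure $\sigma'$ with $k$ atoms in $(-M,M)$. The map $\sigma\mapsto\sigma'$ is a translation in moment coordinates.

The signed measure $\Delta:=\sigma'+s\delta_y-\sigma$ annihilates polynomials of degree less than $2k$. Let $\pi$ and $\tilde\pi$ be the monic polynomials whose zeros are the atoms of $\sigma$ and of $\sigma'$. Then
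\begin{equation}\label{eq:Delta}
0\le(\sigma'+s\delta_y)(\pi^2)=\Delta(\pi^2)=\Delta(\tilde\pi^2)\le s\,\tilde\pi(y)^2\le C^ds .
\end{equation}

\emph{Effect on the likelihood.} For $2k\le l\le2d$, write $x^l=\pi^2u+v$ as in \eqref{eq:divide}. Then $\Delta(x^l)=(\sigma'+s\delta_y)(\pi^2u)$, which is at most $C^ds$ in absolute value by \eqref{eq:Delta}. Hence
\[
\|\Delta\|_*\le C^ds/\sqrt{(2k)!}\le C^dn^{-1/2}/B_n .
\]
Since $\Delta$ has total mass zero, \eqref{eq:L2} with $\rho=2\rho_n$ shows that, for $B_n$ large,
\begin{equation}\label{eq:lik}
\ell(\sigma'+\nu+s\delta_y)\ge\ell(\sigma+\nu)-2\qquad\text{whenever }\sigma+\nu\in\cG_k .
\end{equation}

\emph{Effect on the density.} We claim that $\lambda(\sigma',\nu)\ge C^{-k}\lambda(\sigma,\nu)$, and we compare the factors in turn.
\begin{itemize}[nosep,leftmargin=*]
\item We have $|\sigma'|\le|\sigma|$, and $h$ is bounded above and away from zero.
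\item Since $\sigma'(p^2)\le\sigma(p^2)$ for $\deg p<k$, we have $D_k(\sigma')\le D_k(\sigma)$.
\item A measure with $k$ atoms satisfies $D_k(\sigma^\circ)=D_k((M-x)\sigma)D_k((M+x)\sigma)/D_k(\sigma)$. Since $\sigma'\ge\sigma/2$ on $\cQ_{2k-1}$, it follows that $D_k(\sigma'^{\circ})\ge4^{-k}D_k(\sigma^\circ)$.
\item If $\deg p<k$, the coefficient of $x^{2k}$ in $g=(M^2-x^2)p^2$ is nonpositive. By \eqref{eq:Delta}, $\Delta(g)\le0$, so $\sigma'^{\circ}(p^2)\le\sigma^\circ(p^2)$. Hence $D_k(\sigma'^{\circ}+\nu^\circ)\le D_k(\sigma^\circ+\nu^\circ)$.
\end{itemize}

To finish, apply \eqref{eq:mecke} to the left side of \eqref{eq:insert}. Restrict the integral to translates $\sigma'$ of good measures $\sigma$ with $\sigma+\nu\in\cG_k$. There $|\sigma'+\nu|+s=|\sigma+\nu|\le2$. Using \eqref{eq:lik}, the density comparison, and then \eqref{eq:mecke} and \eqref{eq:good}, we obtain
\begin{align*}
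\E\Big[\frac{e^{\ell(\nu+s\delta_y)}}{|\nu|+s}\Big]
&\ge\frac{C^{-k}}{2e^2}\int\E\big[\mathbf 1\{\sigma\text{ good},\ \sigma+\nu\in\cG_k\}\,e^{\ell(\sigma+\nu)}\lambda(\sigma,\nu)\big]\dd\sigma\\
&\ge\frac{C^{-k}}{4e^2}\,\E\big[\mathbf 1\{\nu\in\cG_k\}e^{\ell(\nu)}\big]\ \ge\ \frac{C^{-k}c}{4e^2d}\,\cZ .
\end{align*}
This proves \eqref{eq:insert} and completes case (i). \qed

\section{Proofs of the regret bounds}

\subsection{From domination to the modulus}

\begin{lemm}\label{lem:convex}
Let $A\ge1$ and $G,\oG\in\cP(I)$. Suppose that $f_G$ and $f_{\oG}$ are within Hellinger distance $\sqrt{A/n}$ of $f_{\bmu}$, and that $G(q)\le A\oG(q)$ for all $q\in\cQ_{2d}$. Then
\[
r(G,a_{\oG})-r(G)\le CA\big\{\omega_L(\bmu,C\sqrt{A/n})+e_d(L)+\eta_d\big\}.
\]
\end{lemm}

\begin{proof}
Let $N=\lceil C_2\sqrt A\,\rceil$ with $C_2\ge2$ chosen below, and let $\beta=N^{-2}\le1/(4A)$. The functional $(\oG-\beta G)/(1-\beta)$ is nonnegative on $\cQ_{2d}$. By (F1), it is represented by some $F_0\in\cP(I)$. Put $F_s:=(1-s)F_0+sG$ and $g_s:=f_{F_s}$. Then $F_1=G$ and $F_\beta\equiv_{2d}\oG$.

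By Lemmas~\ref{lem:chi} and~\ref{lem:match}(i), $\chi^2(g_0\|g_1)=(1-\beta)^{-2}\chi^2(g_\beta\|g_1)\le CA/n$. By Lemma~\ref{lem:chi} again, $\chi^2(g_1\|g_0)\le CA/n$. Convexity of $x\mapsto1/x$ now gives
\[
\Hel^2(g_s,g_{s'})\le(s-s')^2\int\frac{(g_1-g_0)^2}{g_s}\le C(s-s')^2A/n,
\]
with $C$ independent of $C_2$. Choose $C_2$ so that this is at most $1/(8n)$ whenever $|s-s'|\le2/N$.

The function $\phi(s):=r(F_s,a_{\oG})-r(F_s)$ is convex and nonnegative. Write $\omega=\omega_L(\bmu,C\sqrt{A/n})$. For $|s-s'|\le2/N$,
\begin{equation}\label{eq:second}
\frac{\phi(s)+\phi(s')}2-\phi\Big(\frac{s+s'}2\Big)=J(F_s,F_{s'})\le\omega .
\end{equation}
On $[0,1/N]$, the gap between $\phi$ and its chord is concave, nonnegative, and at most $\omega$ at the midpoint. It is therefore at most $2\omega$ throughout. At $\beta$, the chord is at least $\phi(1/N)/N$, because $\phi(0)\ge0$. Hence $\phi(1/N)\le N\{\phi(\beta)+2\omega\}$.

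By \eqref{eq:second}, successive increments of $\phi$ on the grid $\{0,1/N,\ldots,1\}$ grow by at most $2\omega$. The first increment is at most $\phi(1/N)$. Thus
\[
\phi(1)\le N\phi(1/N)+N^2\omega\le N^2\{\phi(\beta)+3\omega\}.
\]
Lemma~\ref{lem:match}(ii) bounds $\phi(\beta)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:modulus}}

Theorem~\ref{thm:main} follows from the two parts of Theorem~\ref{thm:modulus}, after we ensure that $A_n\ge\log n$ and enlarge $A_n$ by a constant factor. Steps 1--3 prove the upper bound, and Step 4 proves \eqref{eq:lower}.

\medskip\noindent\textbf{Step 1: A stronger oracle.}
Let $\gamma=\int\varphi(|z|+M)\,\dd z\in(0,1)$ and $g(z)=\varphi(|z|+M)/\gamma$. For $x\in I$, we can write $\varphi(\cdot-x)=\gamma g+(1-\gamma)g_x$ with $g_x$ a density. Take $B_1,\ldots,B_n$ iid Bernoulli$(\gamma)$. Generate $Z_i$ from $g$ if $B_i=1$, and from $g_{\mu_i}$ otherwise.

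Let $\pi$ be an independent uniform permutation. For each $i<n$, reveal $Z_{\pi(i)}$ and $B_{\pi(i)}$, and reveal $\pi(i)$ if $B_{\pi(i)}=0$. The unrevealed labels form the set
\[
U=\{i:B_i=1\}\cup\{\pi(n)\}.
\]
The likelihood of the revealed information does not depend on how the labels in $U$ fill the remaining positions. Given that information, $\mu_{\pi(n)}$ therefore has law $G_U:=|U|^{-1}\sum_{i\in U}\delta_{\mu_i}$, and $Z_{\pi(n)}\sim\mathrm N(\mu_{\pi(n)},1)$.

The risk of an equivariant rule equals its expected loss at position $n$ of the shuffled sample. It is thus at least $\E\,r(G_U)$. For the Bayes rule, it equals $\E\,r(G_U,a_{\oG})$ with $\oG=\oG_{-\pi(n)}$. Consequently,
\begin{equation}\label{eq:genie}
\Reg_L(\ba_L(\Pi),\bmu)\le\E\big[r(G_U,a_{\oG})-r(G_U)\big].
\end{equation}

\noindent\textbf{Step 2: The good event.}
Up to a term of bounded norm in $\mathbb H$,
\[
|U|(f_{G_U}-f_{\bmu})=\sum_{i=1}^n(B_i-\gamma)\{\varphi(\cdot-\mu_i)-f_{\bmu}\}.
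\]
Apply \eqref{eq:conc} and Theorem~\ref{thm:dom} with $2K+4$ in place of $K$. Except with probability $Cn^{-2K-4}$, we have $|U|\ge\gamma n/2$ and $\Hel^2(f_{G_U},f_{\bmu})\le C\log n/n$, and $\oG$ satisfies \eqref{eq:dom}. On this event, $G_U\le(2/\gamma)G_{\bmu}$. Lemma~\ref{lem:convex} applies with $G=G_U$ and $A=C(A_n+\log n)$, and gives the required bound for the integrand in \eqref{eq:genie}.

\medskip\noindent\textbf{Step 3: The bad event.}
We claim that $\|q\|_\infty\le W\oG(q)$ for all $q\in\cQ_d$, where $\E W^2\le n^4$. For the Dirichlet process, conjugacy gives $\oG\ge\alpha H/(\alpha+n-1)$, so (F4) allows $W=Cnd^2$. For the repulsive prior, apply \eqref{eq:path} to point masses $F$. This allows $W=e^2\Xi\{2d+2+\sum_i\log\kappa(Z_i)\}$, for which $\E W^2\le Cn^2$. By Lemma~\ref{lem:match}(iii) and Cauchy--Schwarz, the bad event contributes at most $Cn^{-K}\{1+e_d(L)\}$ to \eqref{eq:genie}. This proves the upper bound.

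\medskip\noindent\textbf{Step 4: The lower bound.}
We localize the reduction from fixed to iid means of \citet{pw} and use Le Cam's method. Let $(G_0,G_1)$ be a pair in the definition of $\omega_L(\bmu,\rho)$, and write $J=J(G_0,G_1)$. Let $\mathcal N$ be the neighborhood on the right of \eqref{eq:lower}. Fix a rule $\bt$, and let $V$ be the supremum of its regret over $\mathcal N$. Then $V\ge0$, because $\mathcal N$ is closed under permutations and symmetrizing $\bt$ yields an equivariant rule.

Under $\PP_b$, draw the coordinates of $\bmu'$ iid from $G_b$. Let $E_i$ be the event, determined by $\bmu'_{-i}$, that $\bmu'\in\mathcal N$ for every value of $\mu'_i$ in $I$. Changing one coordinate moves $f_{\bmu'}$ by at most $C/n$ in $\mathbb H$. Hence \eqref{eq:conc} gives $\PP_b(E_i^c)\le n^{-K}$.

The separable rule $a_{G_b}$ is equivariant, so the expected oracle risk is at most $r(G_b)\le1$. Put $X_{b,i}:=r(G_b,t_i(\bZ_{-i},\cdot))-r(G_b)\ge0$, averaged over any randomization in $\bt$. Since losses are nonnegative,
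\[
V\ge\E_b\big[\Reg_L(\bt,\bmu')\mathbf 1\{\bmu'\in\mathcal N\}\big]\ge\frac1n\sum_{i=1}^n\E_b[\mathbf 1_{E_i}X_{b,i}]-n^{-K}.
\]
As functions of $\bZ_{-i}$, we have $X_{0,i}+X_{1,i}\ge2J$. The two laws of $\bZ_{-i}$ are at total variation distance at most $\{2n\Hel^2(f_{G_0},f_{G_1})\}^{1/2}\le1/2$. The subprobability densities of $\bZ_{-i}$ on $E_i$ therefore have overlap at least $1/2-2n^{-K}$. Summing over $b$ gives $2V\ge2J(1/2-2n^{-K})-2n^{-K}$. Since $J\le1$, we conclude that $J\le2V+6n^{-K}$. \qed

\subsection{Proof of Corollary~\ref{cor:sel}}

By Theorem~\ref{thm:modulus}, it suffices to bound $J(G_0,G_1)$ for pairs in the definition of $\omega_L(\bmu,n^{-1/2+o(1)})$. Let $G=(G_0+G_1)/2$ and $g_F(z)=\int(x-x_0)\varphi(z-x)\,\dd F(x)$, and put $\Delta=(g_{G_1}-g_{G_0})/2$. Since $r(F)=1/2-(4M)^{-1}\int(g_F)_+$,
\[
J(G_0,G_1)=\frac1{8M}\int(|\Delta|-|g_G|)_+ .
\]
For $F,F'\in\cP(I)$, Cauchy--Schwarz, \eqref{eq:cauchy} and Lemma~\ref{lem:chi} give
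\[
|c_l(F-F')|=\Big|\int\psi_l(f_F-f_{F'})\Big|\le C^{l+1}\Hel(f_F,f_{F'}).
\]
Hence $\Var(G)\ge\Var(G_{\bmu})-n^{-1/2+o(1)}$. Expanding as in \eqref{eq:u} also gives $|\Delta(z)|\le n^{-1/2+o(1)}f_G(z)$ for $|z|\le T=C\sqrt{\log n}$. The range $|z|>T$ contributes at most $n^{-2}$, so $J\le n^{-1/2+o(1)}$.

The derivative of $g_G/f_G$ is the posterior variance under $G$, which is at least $\Var(G)/\kappa(T)$ on $[-T,T]$. On that interval the integrand therefore vanishes outside a set of length $n^{-1/2+o(1)}/\Var(G)$. Thus $J\le n^{-1+o(1)}/\Var(G)$. Use this bound if $\Var(G)\ge\Var(G_{\bmu})/2\ge n^{-1/2}$, and the previous one otherwise. \qed

\section{Proofs for Section~\ref{sec:limits}}

\subsection{Proof of Proposition~\ref{prop:npmle}}

Let $\xi_l=n^{-1/2}\sum_i\psi_l(Z_i)$, so that $\xi_1=\sqrt n\bar Z$. Define the event
\[
E:=\Big\{|\xi_1|<1,\ \ \frac{\xi_2}{\sqrt2}+\sum_{l\ge3}\frac{(2M)^{l-2}}{\sqrt{l!}}|\xi_l|<0\Big\}.
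\]
On $E$, for $0<|u|\le2M$, the expansion \eqref{eq:hermite} gives
\[
\frac1n\sum_{i=1}^n\frac{\varphi(Z_i-\bar Z-u)}{\varphi(Z_i-\bar Z)}
=e^{-u\bar Z}\Big(1+u\bar Z+n^{-1/2}\sum_{l\ge2}\frac{u^l\xi_l}{\sqrt{l!}}\Big)<1 .
\]
Since $\log x\le x-1$, the unique maximizer of the likelihood over $\cP(I)$ is then $\delta_{\bar Z}$. The plug-in rule reports $\bar Z$ for every unit.

Suppose first that the $Z_i$ are iid $\mathrm N(0,1)$. Any finite collection of the $\xi_l$ converges to independent standard normals, and $\E|\xi_l|\le1$ controls the tail of the series uniformly in $n$. The limiting event has positive probability. Hence $\PP(E)\ge2p$ for some $p=p(M)>0$ and all large $n$.

Now let the $\mu_i$ be iid uniform on $\{-b,b\}$, with $b^2=p\,n^{-1/2}$. The $\chi^2$-divergence of the law of $Z_i$ from $\mathrm N(0,1)$ is $\cosh(b^2)-1\le b^4$. The law of $\bZ$ therefore changes by at most $\sqrt n\,b^2=p$ in total variation, so $\PP(E)\ge p$. On $E$, each unit incurs loss at least $b^2/4$. The oracle risk is at most $n^{-2}$. The average regret is thus at least $pb^2/4-n^{-2}$, which proves the claim. \qed

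\subsection{Proof of Proposition~\ref{prop:price}}

Let $N=\lceil3\log n/\log\log n\rceil$ and $m=\lfloor d/(2N)\rfloor$, so that $m\ge16$ when $C$ is large. For $b=1,\ldots,m$, put $\vartheta_b=(2b-1)\pi/(2m)$ and $y_b=\cos\vartheta_b$. Let $G_b$ be uniform on the points $M\cos\{(\vartheta_b+2\pi l)/N\}$, $l=1,\ldots,N$.

Averaging over $N$ equally spaced angles integrates trigonometric polynomials of degree less than $N$ exactly. Hence all $G_b$ share their first $N-1$ moments. By Lemma~\ref{lem:match}(i) and $n\eta_{N-1}^2\to0$, the laws $f_{G_b}^{\otimes n}$ are uniformly within $o(1)$ of each other in total variation.

Let $T_l$ denote the Chebyshev polynomials. The Hermite--Fej\'er polynomials
\[
F_b(y)=(1-y_by)\Big\{\frac{T_m(y)}{m(y-y_b)}\Big\}^2
\]
are nonnegative on $[-1,1]$, sum to one, and satisfy $F_b(y_b)=1$ \citep[Chapter~XIV]{szego}. The polynomials $q_b(x):=F_b(T_N(x/M))$ therefore belong to $\cQ_d$ and sum to one. Moreover, $q_b=1$ on the support of $G_b$.

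Define $L_b(1,x)=q_b(x)$ and $L_b(0,x)=2/m$. Always choosing action $0$ shows that $\Opt_{L_b}$ and the oracle risk are both at most $2/m$. For every $i$ and $\bZ$ we have $\sum_bQ_i(q_b)=1$, so the scheme leads to action $1$ for at least half of the indices $b$. Under $f_{G_1}^{\otimes n}$, some $b$ therefore has an expected fraction of at least $1/2$ of the units receiving action $1$. When the means are drawn iid from that $G_b$, this fraction is at least $1/2-o(1)$, and each such unit incurs loss $1$. The average regret is at least $1/2-o(1)-2/m\ge1/4$. \qed

\end{document}
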